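\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

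\title{On the Local Factors of Quaternionic Unitary Groups Twisted by $\GL_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct and characterize the analytic $\gamma$-factor of irreducible representations of $G\times\GL_k$, where $G$ is a quaternionic unitary group over a local field of characteristic zero and $k$ is arbitrary. The case $k=1$ is a theorem of Kakuhama.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The standard $L$-function of a classical group, twisted by a character, is represented by the doubling integral of Piatetski-Shapiro and Rallis \cite{GPSR87}. The associated $\gamma$-factors were defined and characterized by Lapid and Rallis \cite{LR05} and, for quaternionic unitary groups, by Kakuhama \cite{Kak20}, who built on the work of Yamana \cite{Yam14}. Twists by characters are too few to determine an $L$-parameter. Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19} found a doubling integral which allows twists by $\GL_k$. Its local theory was developed for split symplectic, special orthogonal and general spin groups in \cite{GK23,CFK22}, and was applied to functoriality in \cite{CFK24}. Cai carried the global integral over to quaternionic unitary groups \cite{Cai21} and supplied the inducing data \cite{Cai23}, leaving the local factors as a problem. To our knowledge this problem has remained open. We solve it here, so that the main theorem of \cite{Kak20} extends from $k=1$ to all $k$.

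Let us describe the result. Let $F$ be a local field of characteristic zero and $D$ a quaternion algebra over $F$. Let $G$ be $\GL_n(D)$ or the isometry group of a hermitian or skew-hermitian space $\V$ over $D$. Since $D$ may be split, all even orthogonal groups are included. For irreducible representations $\pi$ of $G$ and $\tau$ of $\GL_k(F)$, we put
\[
\gamma^\V(s+\tfrac12,\pi\times\tau,\psi)=\Gamma(s,\pi,\Theta(\tau))\,c_\pi(-1)^k\,R(s,\tau,\psi),
\]
where
\begin{itemize}
\item $\Theta(\tau)$ is induced from quaternionic Speh representations (\S\ref{speh});
\item $\Gamma$ is the factor in the functional equation of the twisted doubling integrals (\S\ref{zeta});
\item $c_\pi$ is the central character, and $R$ is an explicit factor independent of $\pi$ (\S\ref{norm}).
\end{itemize}
Theorem \ref{main} says that this factor is multiplicative in $\pi$ and in $\tau$, satisfies the local and global functional equations, and is determined by a list of such properties. The expected formula is
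\begin{equation}\label{expected}
\gamma^\V(s,\pi\times\tau,\psi)=\gamma(s,(\std\circ\phi_\pi)\otimes\phi_\tau,\psi),
\end{equation}
where $\phi_\pi,\phi_\tau$ are the $L$-parameters. Theorem \ref{main} contains it for archimedean $F$, for $\GL_n(D)$, and for the trivial representation. For non-archimedean $F$, the right hand side depends only on a semisimple representation of the Weil group. In Theorem \ref{param} we show that for every $\pi$ exactly one such representation makes \eqref{expected} true for all $\tau$, and that it is the one given by the global lifting. That theorem uses the weak lifting of Shin \cite{Shi24}, whose remaining hypothesis is proved in the recent preprint \cite{HD26}. The main theorem uses neither work.

Our proofs use the case $k=1$, but not the local theory of \cite{CFK22}. The basic tool is Proposition \ref{key}: an element of the Bernstein center of $G$ carries the whole twisted Jacquet module of the induced representation into $C_c^\infty(G)$. This gives the functional equation, reduces multiplicativity to a statement about compactly supported functions, and leaves only one orbit in the global unfolding. The orbit analysis behind it follows \cite{CFGK19,Cai21,GK23}, and the view of a $\gamma$-factor as a rational element of the Bernstein center is that of Braverman and Kazhdan \cite{BK00}.

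The paper is organized as follows. In \S\ref{groups}--\S\ref{inter} we set up the local integrals. In \S\ref{state} we state the main theorem, and in \S\ref{proof} we prove it, postponing two calculations to \S\ref{calc}. In \S\ref{appl} we apply it to \eqref{expected}.

\section{Quaternionic unitary groups and Speh representations}\label{groups}

\subsection{The groups}
Let $F$ be a field of characteristic zero and $D$ a quaternion algebra over $F$. Let $\V=(V,h)$, where $V$ is a right $D$-module of rank $n$ and $h$ is zero (the linear case) or a non-degenerate hermitian or skew-hermitian form (the $\epsilon$-hermitian cases). Put $G=\Isom(\V)$. A totally isotropic submodule $W$ has stabilizer $P(W)$, with Levi quotient $\Isom(\W_0)\times\Isom(\W_1)$, where $\W_0=(W,0)$ and $\W_1=(W^\perp/W,h)$. If $D$ is split, we do not require $W$ to be free, nor $V$ in the linear case. For such modules, references to \cite{Kak20} stand for \cite{LR05} as corrected in \cite[\S5.3]{Kak20}.

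Let $c$ be the degree of the central simple algebra $B=\End_D(V)$; thus $c=2n$ if $V$ is free. Put $N=2c$, $2n+1$, $2n$ in the linear, hermitian and skew-hermitian cases respectively. This is the dimension of $\std$, which in the linear case is the sum of the tautological representation and its dual. Let $\chi_\V$ be the quadratic character attached to the discriminant in the skew-hermitian case, and $1$ otherwise.

In the $\epsilon$-hermitian cases let $\cA=B$, with the adjoint involution $*$. In the linear case let $\cA=B\times B^{\rm op}$, with the involution exchanging the factors. Then
\[
G=\{g\in\cA\mid g^*g=1\}.
\]
Let $d\in\{1,2\}$ be the number of simple factors of $\cA$. We write $\Nr$ and $\Tr$ for the product of the reduced norms and the sum of the reduced traces on matrix algebras over $\cA$. Note that $\Nr(-1)=1$.

\subsection{The doubled group}\label{doubled}
Fix $k\ge1$. Let $\bV$ be the free right $\cA$-module with basis $e_{\pm1},\dots,e_{\pm k}$ and form $\langle e_ix,e_jy\rangle=\delta_{i,-j}x^*y$, and let $H=H_k$ be its isometry group. Let $P=LU_P$ be the stabilizer of $X=\sum_{i>0}e_i\cA$, with $L=\GL_k(\cA)$, and let $\bar U_P$ be the opposite radical. Put $u=e_{-k}+e_k$ and $u'=e_{-k}-e_k$. We embed $G$ in $H$ as the isometry group of $u\cA$. For $g\in G$, we denote by $\Delta(g)\in L$ the scalar matrix $g$.

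Grade $\bV$ by $\deg e_{\pm i}=\pm(k-i)$. Let $E\in\mathfrak h=\operatorname{Lie}H$ be the element of degree one such that
\[
Ee_i=e_{i-1}\quad(2\le i\le k),\qquad Eu=0.
\]
On $u^\perp$ it is a single Jordan block of size $2k-1$ over $\cA$. Let $Q$ be the stabilizer of the filtration $(\bV_{\le i})_i$ and $U$ its unipotent radical. Then $U=U_L\ltimes U'$, where $U_L=U\cap L$ is the lower triangular unipotent group and $U'=U\cap\bar U_P$.

Put $(y_1,\dots,y_k)=(e_{-1},\dots,e_{-(k-1)},u')$ and
\[
p_i(h)=\Nr\big((\langle e_a,hy_b\rangle)_{a,b\le i}\big)\qquad(h\in H,\ 1\le i\le k).
\]
These functions are right $UG$-invariant. Let $P_0\subset P$ be the upper triangular parabolic subgroup with Levi subgroup $(\cA^\times)^k$. Under left translation by $P_0$, the function $p_i$ transforms by $\Nr(t_1\cdots t_i)^{-1}$. We have
\begin{equation}\label{open}
\Omega:=\{p_k\neq0\}=PU'G,\qquad \{p_1\cdots p_k\ne0\}=P_0UG,
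\end{equation}
with uniqueness of the factors. Indeed, $p_k(h)\neq0$ means that $h^{-1}X$ is transversal to $\sum y_b\cA$. Then $h^{-1}X$ is $U$-conjugate to the sum of $\bV_{>0}$ and the graph of an anti-isometry $u\cA\to u'\cA$, and $G$ permutes these graphs simply transitively. The second equality follows by Gauss decomposition in $L$.

From now on $F$ is local, $\psi$ is a non-trivial character of $F$, and $\nu=|\Nr|$. The character
\[
\psi_U(x)=\psi(\tfrac12\Tr(Ex))
\]
of $U$ is fixed by $G$ and $\Delta(G)$. Define $w\in H$ by $we_{\pm i}=(-1)^{i-1}e_{\mp(k+1-i)}$. It normalizes $L$ and $U_L$, fixes $\psi_U|_{U_L}$, and commutes with $\Delta(G)$.

\subsection{Representations of type $k$}\label{speh}
Representations are smooth, induction is normalized, and $\rho$ denotes right translation. If $F$ is archimedean, we use Casselman--Wallach representations and $K$-finite matrix coefficients. Otherwise $q$ is the order of the residue field and $\varpi$ is a uniformizer.

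\begin{df}
For non-archimedean $F$, a representation $\theta$ of $L$ of finite length is of type $k$ if:
\begin{itemize}
\item[(T1)] $\dim\Hom_{U_L}(\theta,\psi_U)=1$;
\item[(T2)] for every grading of the $\cA$-module $X$ and every endomorphism $e$ of degree one with $e^k\ne0$, the coinvariants of $\theta$ for the character $1+x\mapsto\psi(\Tr ex)$ of $1+\End_\cA(X)_{<0}$ vanish.
\end{itemize}
For archimedean $F$, it is of type $k$ if it is a quotient of a representation $(\omega_1\circ\Nr)\times\dots\times(\omega_k\circ\Nr)$ induced from $(\cA^\times)^k$, and $\Hom_{U_L}(\theta,\psi_U)\neq0$.
\end{df}

For such $\theta$ we fix a non-zero $\lambda\in\Hom_{U_L}(\theta,\psi_U)$. The representation $\theta^w(l)=\theta(wlw^{-1})$ is also of type $k$, and we use the same $\lambda$ for it.

Let $\theta_i$ be of type $k_i$, with $k=k_1+\dots+k_r$, and assume $k_i=1$ if $F$ is archimedean. For $\bs\in\C^r$ put $\theta_\bs=\theta_1\nu^{s_1}\times\dots\times\theta_r\nu^{s_r}$. On functions supported in the open cell, consider the Jacquet integral
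\[
\lambda_\bs(v)=\int(\lambda_1\otimes\dots\otimes\lambda_r)(v(x))\,\psi_U(x)^{-1}dx
\]
over the lower block unipotent group.

\begin{lem}\label{heredity}
The representation $\theta_\bs$ is of type $k$, and $\lambda_\bs$ extends to an entire family of functionals, each of which spans $\Hom_{U_L}(\theta_\bs,\psi_U)$.
\end{lem}

\begin{proof}
The archimedean case is due to Wallach \cite{Wal88,Wal06}. In the non-archimedean case we use the geometric lemma \cite{BZ77} in the following form. If the unipotent group defined by a grading acts on a flag variety, every orbit contains exactly one graded point. The twisted coinvariants of an induced representation are then filtered by spaces of sections of sheaves on the sets of graded points. The stalk at such a point is the space of twisted coinvariants of the fiber under the stabilizer.

We may assume $r=2$. The graded points are the graded free submodules $X'\subset X$ of rank $k_1$. If the stalk at $X'$ is non-zero, the character is trivial on the elements of negative degree in $\Hom(X/X',X')$, which means $eX'\subset X'$. By (T2) for $\theta_1$ and $\theta_2$, we also have $e^{k_1}X'=0$ and $e^{k_2}X\subset X'$. Hence $e^k=0$, which proves (T2). For $e=E|_X$, these conditions force $X'=\ker e^{k_1}$. So only the open cell contributes, and (T1) follows. As in \cite{CS80}, $\lambda_\bs$ is then a stable integral, polynomial in the $q^{\pm s_i}$.
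\end{proof}

Let $\tau$ be a unitary generic irreducible representation of $\GL_k(F)$. Following \cite{Cai23}, we transfer the Speh representation $\operatorname{Speh}(\tau,c)$ of $\GL_{kc}(F)$ to $\GL_k(B)$ by the Jacquet--Langlands correspondence $|\mathrm{LJ}|$ of \cite{Bad08,BR10}. Doing this for each simple factor of $\cA$, we obtain an irreducible representation $\theta(\tau)$ of $L$. We put $\theta(\tau|\det|^t)=\theta(\tau)\nu^t$. For a character $\omega$ we have $\theta(\omega)=\omega\circ\Nr$.

For any irreducible $\tau$, we define its \emph{support} $(\tau_1,\dots,\tau_r)$ as follows. If $F$ is non-archimedean, it is the supercuspidal support. If $F$ is archimedean, we list the irreducible summands of $\phi_\tau$, and replace each two-dimensional summand $D_l\otimes|\cdot|^t$ by the ordered pair of characters $|\cdot|^{t-l/2},\ \sgn^{l+1}|\cdot|^{t+l/2}$. Here $l\ge1$, and $D_l$ is induced from the character $re^{i\vartheta}\mapsto e^{il\vartheta}$ of $\C^\times$. We put
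\[
\Theta(\tau)=\theta(\tau_1)\times\dots\times\theta(\tau_r).
\]
The Artin $\gamma$-factors of $\phi\otimes\phi_\tau$, $\operatorname{Sym}^2\phi_\tau$ and $\wedge^2\phi_\tau$ do not change when $\phi_\tau$ is replaced by $\bigoplus\phi_{\tau_i}$. Over $\R$ this follows from the duplication and reflection formulas.

\begin{prop}\label{type}
The representation $\Theta(\tau)$ is of type $k$. Suppose that $\tau$ is unitary and generic. If $F$ is non-archimedean, then $\theta(\tau)$ is of type $k$ and is a subquotient of $\Theta(\tau)$. If $F$ is archimedean, then $\theta(\tau)$ is a quotient of $\Theta(\tau)$.
\end{prop}

\begin{proof}
For non-archimedean $F$, the properties (T1) and (T2) of $\theta(\tau)$ are \cite[Theorem 1.1]{Cai23}. The first assertion now follows from Lemma \ref{heredity}. For the rest we may assume that $\tau$ is square integrable. Let $F$ be non-archimedean, let $\tau$ be attached to a segment of length $l$ centered at $\tau_0$, and let $\delta$ be the transfer to the inner form of the generalized Steinberg representation attached to $(\tau_0,c)$. By \cite[Proposition 3.7]{Bad08}, the Aubert dual of $\theta(\tau_0)$ is $\delta$, and that of $\theta(\tau)$ is a quotient of $\delta\nu^{(l-1)/2}\times\dots\times\delta\nu^{(1-l)/2}$. The claim follows because Aubert duality commutes with induction. The archimedean case is treated in \S\ref{realspeh}.
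\end{proof}

\section{Twisted doubling zeta integrals}\label{zeta}

\subsection{The functional equation}
Let $\theta$ be of type $k$ and put $I(s,\theta)=\Ind_P^H(\theta\nu^s)$. The intertwining operator $M(s,\theta):I(s,\theta)\to I(-s,\theta^w)$ is the meromorphic continuation of $\int_{U_P}f(wxh)\,dx$. For $f\in I(s,\theta)$ and a matrix coefficient $\xi$ of an irreducible representation $\pi$ of $G$, put
\[
W_f(h)=\int_{U'}\lambda(f(xh))\psi_U(x)^{-1}dx,\qquad Z(f,\xi)=\int_GW_f(g)\xi(g)\,dg.
\]
For non-archimedean $F$, the first integral means the stable value of the integrals over large compact open subgroups; it exists by Proposition \ref{key}. For $k=1$ these are the objects of \cite[\S3]{Kak20}.

\begin{thm}\label{lfe}
\begin{enumerate}
\item For a standard section $f_s$, the integral $Z(f_s,\xi)$ converges for $\Re s\gg0$ and continues meromorphically. It is rational in $q^{-s}$ if $F$ is non-archimedean, and continuous in the section if $F$ is archimedean.
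\item There is a non-zero meromorphic function $\Gamma(s,\pi,\theta)$ such that
\[
Z(M(s,\theta)f_s,\xi)=\Gamma(s,\pi,\theta)Z(f_s,\xi)
\]
for all $f_s$ and $\xi$.
\item For a family $\theta_\bs$, these functions are jointly meromorphic in $(s,\bs)$. They are rational in $q^{-s},q^{-s_1},\dots,q^{-s_r}$ if $F$ is non-archimedean.
\end{enumerate}
\end{thm}

We say that $f$ is \emph{supported in $\Omega$} if its support, which is compact modulo $P$, lies in $\Omega$. For such $f$, the function $W_f|_G$ is an arbitrary element of $C_c^\infty(G)$. Thus $Z\neq0$. Since $M(s,\theta)$ is generically invertible, the non-vanishing of $\Gamma$ is automatic.

\begin{rem}\label{formal}
{\rm (i)} The factor $\Gamma$ does not change when $\theta$ is replaced by a quotient of type $k$, since $\lambda$ pulls back. For non-archimedean $F$ the same holds for subquotients of type $k$, by exactness of coinvariants.

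{\rm (ii)} Let $x\in F^\times$ and $\psi_x=\psi(x\,\cdot)$, and let $t\in L$ act on $\bV_i$ by $x^i$. Then $t$ commutes with $G$, and the zeta integral for $\psi_x$ is a multiple of $Z(\rho(t^{-1})f,\xi)$. Also $wtw^{-1}t^{-1}$ is central in $L$. Hence, if $\theta$ has a central character, replacing $\psi$ by $\psi_x$ multiplies $\Gamma$ by a factor which is continuous in $x$ and independent of $\pi$.
\end{rem}

\subsection{The non-archimedean case}\label{nonarch}
Let $J(s,\theta)$ be the space of $(U,\psi_U)$-coinvariants of $I(s,\theta)$. It is a smooth $G$-module. By \eqref{open} and (T1), the map $f\mapsto W_f$ identifies the image of the sections supported in $\Omega$ with $C_c^\infty(G)$. So we regard
\[
C_c^\infty(G)\subset J(s,\theta).
\]
Let $\mathfrak Z(G)$ be the Bernstein center \cite{BD84}. If $G$ is disconnected, we mean the $G$-invariant elements of the center of its identity component.

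\begin{prop}\label{key}
Only the open orbit $PQ$ of $Q$ contributes to $J(s,\theta)$. There are $z_s\in\mathfrak Z(G)$ such that
\[
z_sJ(s,\theta)\subset C_c^\infty(G),
\]
and on each Bernstein component $z_s$ is a polynomial in $q^{-s}$ with constant term $1$. For a family $I(0,\theta_\bs)$, there is likewise a polynomial $z_\bs$ in the $q^{-s_i}$. Its value at an irreducible representation is a product of factors $1-\alpha q^{-\sum m_is_i}$, with integers $m_i\geq0$ not all zero.
\end{prop}

\begin{proof}
We apply the geometric lemma to the variety $P\backslash H$ of Lagrangians. Let $X'=\bigoplus X'_i$ be a graded Lagrangian with non-zero stalk. Then $\psi_U$ is trivial on the intersection of $U$ with the unipotent radical of the stabilizer of $X'$, which means $EX'\subset X'$. The stabilizer of $X'$ in $U$ maps onto $1+\End(X')_{<0}$, and $\psi_U$ descends to the character attached to $e=E|_{X'}$. By (T2), we get $E^kX'=0$. Since $E^k$ is injective on $\bV_{<0}$ and $X'={X'}^\perp$, it follows that
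\[
X'=X_0'\oplus\bV_{>0}
\]
for a Lagrangian $X_0'$ of $\bV_0$. This proves the first assertion.

Put $Y=X_0'\cap u\cA$. The points with $Y=0$ give $C_c^\infty(G)$. Stratify the other points by the finitely many $G$-orbits of $Y$. Each stratum contributes a module $\Ind_{P(Y)}^G\mathcal F$. Here $P(Y)$ is the stabilizer of $Y$ in $G$ (possibly $G$ itself in the linear case), and $\mathcal F$ is, up to a fixed modulus character, the space of compactly supported sections over $\{X_0'\mid X_0'\cap u\cA=Y\}$.

We claim that $1+\Hom(X'/Y,Y)\subset\GL(X')$ acts trivially on the stalk at $X'$. Write $X_0'=Y\oplus X_0''$. Since $eY=0$, the subgroup $\Hom(\bV_{>0},Y)$ acts trivially, and $\Hom(X_0'',Y)$ commutes with $e$. A non-trivial character of the latter group is given by some $y\in\Hom(Y,X_0'')$ with $y\ne0$. Move $Y$ to degree $-1$, so that $e+y$ has degree one. As $E^{k-1}$ is injective on $X''_0$, we have $(e+y)^k\neq0$. By (T2), the stalk has no coinvariants for this character, and the claim follows.

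Thus the stalk is a quotient of the Jacquet module of $\theta\nu^s$ for the stabilizer of $Y\subset X'$, up to a fixed modulus character. This Jacquet module has finite length. Let $\varpi_Y$ be the central element of a Levi subgroup of $P(Y)$ which acts by $\varpi$ on $Y$ and trivially on $Y^\perp/Y$. Since $X'\subset Y^\perp$, both $\varpi_Y$ and the unipotent radical of $P(Y)$ fix $X'$ and act trivially on $X'/Y$. Hence the radical acts trivially on $\mathcal F$, and $\mathcal F$ is killed by an element
\begin{equation}\label{kill}
\prod_l(1-\alpha_lq^{-ms}\varpi_Y^{-1}),\qquad m>0,
\end{equation}
of the Bernstein center of the Levi subgroup. The map from the Bernstein variety of a Levi subgroup to that of $G$ is finite. The norm of \eqref{kill} under this map is divisible by \eqref{kill}, so it kills $\Ind_{P(Y)}^G\mathcal F$. Let $z_s$ be the product of these norms over the strata, and of their conjugates if $G$ is disconnected. For $\theta_\bs$, the geometric lemma shows that the eigenvalues of $\varpi_Y$ have the form $\alpha q^{-\sum m_is_i}$, and the same argument applies.
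\end{proof}

\begin{proof}[Proof of Theorem \ref{lfe} for non-archimedean $F$]
By the first assertion of Proposition \ref{key}, the average of $f$ against $\psi_U^{-1}$ over a large compact open subgroup $C\subset U$ is supported in $PQ$. Its restriction to $U'$ therefore has compact support, and so $W_f$ exists. For a standard section, both $C$ and a compact set containing the support of $z_sW_{f_s}$ can be chosen independently of $s$. To see this, specialize $s$ to a point which avoids the zeros of the countably many non-zero Laurent polynomials involved.

Hence $W_{f_s}(g)$ is a Laurent polynomial in $T=q^{-s}$. If $xg=p\kappa$ is an Iwasawa decomposition, with $x\in U'$ and $g\in G$, then $f_s(xg)=f_0(xg)|p_k(\kappa)|^s$. So the powers of $T$ in $W_{f_s}(g)$ are bounded below uniformly in $g$. On functions of a fixed level, $z_s$ acts as $1-Ta$, where $a$ is a polynomial in $T$ with coefficients in the Hecke algebra. Therefore
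\[
W_{f_s}=\sum_{j\ge0}(Ta)^j(z_sW_{f_s})
\]
as Laurent series. For each $b>0$, the right hand side converges in $L^1(G,\|g\|^bdg)$ when $|T|$ is small. This proves convergence, and gives
\begin{equation}\label{reg}
Z(f_s,\xi)=z_s(\tilde\pi)^{-1}\int_G(z_sW_{f_s})(g)\xi(g)\,dg,
\end{equation}
which is rational.

Let $z'_s$ be the element attached to $J(-s,\theta^w)$. Then $z'_sM(s,\theta)$ maps $C_c^\infty(G)$ to itself and commutes with right translations. The group $\Delta(G)$ acts on both copies of $C_c^\infty(G)$ by conjugation, twisted by the same character, namely the one by which it acts on $\lambda$. Hence $z_s'M(s,\theta)$ commutes with left translations too, and so multiplies $\pi(\varphi)$ by a scalar for $\varphi\in C_c^\infty(G)$. We define $z'_s(\tilde\pi)\Gamma(s,\pi,\theta)$ to be this scalar. Then (2) holds on $C_c^\infty(G)$, and we obtain it for all $f_s$ by applying it to $z_sf_s$. The same proof gives (3).
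\end{proof}

For connected $G$ and generic $s$, the proof also shows that $\Gamma(s,\cdot,\theta)$ is a rational function on the Bernstein variety of $G$.

\subsection{The archimedean case}\label{arch}
We prove (1) and the corresponding part of (3). The functional equation is proved in \S\ref{factor}. We may assume that $\theta=\theta_\bs$ is induced from characters.

The function $l\mapsto\lambda_\bs(\theta_\bs(l)v)$ has moderate growth, locally uniformly in $\bs$. In the notation above, $|p_k(\kappa)|^{-1}$ is a proper semialgebraic function on $U'\times G$, so it dominates a positive power of a norm. Hence $Z$ converges absolutely for $\Re s\gg0$, locally uniformly in $\bs$. Now absorb $s$ into $\bs$, and put $s_{k+1}=0$. If all $\Re(s_i-s_{i+1})$ are large, then
\begin{equation}\label{full}
Z(f,\xi)=\int_G\int_Uf(xg)\psi_U(x)^{-1}\xi(g)\,dx\,dg,
\end{equation}
where $f$ is regarded as a section over $P_0\backslash H$.

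By \eqref{open}, on an affine chart of this compact variety the functional \eqref{full} is integration against a function
\[
\Xi_\bs=\Xi_0\prod_i|p_i|^{s_i-s_{i+1}}
\]
on the complement of the zeros of the real polynomial $p=\prod p_i\bar p_i$. Locally, each derivative of $\Xi_0$ is bounded by a power of $p^{-1}$. The function $\Xi_0$ is holonomic, because characters and $K$-finite matrix coefficients are holonomic \cite{Gin89}. Bernstein's theorem \cite{Ber72}, applied over the field $\C(\bs)$, gives a non-zero polynomial $b$ and an algebraic differential operator $\mathcal D$, polynomial in $\bs$, with
\[
b(\bs)\Xi_\bs=\mathcal D(\bs)(p\,\Xi_\bs).
\]
So $\Xi_\bs$ continues to a meromorphic family of distributions on $\C^k$. By the convergence proved first, no line $\bs+\C(1,\dots,1)$ is contained in its polar set. We may therefore restrict it to every such line.

\section{Intertwining operator and normalization}\label{inter}

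\subsection{Factorization}\label{factor}
We follow Shahidi's method for local coefficients \cite{Sha81}. Consider $I(0,\theta_\bs)$, with irreducible $\theta_i$ and generic $\bs$. There are two kinds of elementary intertwining operators:
\begin{itemize}
\item[(a)] the standard operator of $L$ which exchanges two adjacent factors;
\item[(b)] the operator induced from $M(s_r,\theta_r)$, through the parabolic subgroup $P_1$ with Levi subgroup $\GL_{k-k_r}(\cA)\times H_{k_r}$.
\end{itemize}
We use the self-dual measure on $\cA$ with respect to $\psi\circ\Tr$, any Haar measure on $\cA^-=\{x\mid x^*=-x\}$, and the product measure on $U_P\cong(\cA^-)^k\times\cA^{k(k-1)/2}$. Let $e_\cA=\pm1$ be the Kottwitz sign of $\cA^\times$.

\begin{lem}\label{elem}
An operator {\rm(a)} multiplies $Z(\cdot,\xi)$ by a scalar which depends only on the two factors exchanged. If these are $\theta(\omega),\theta(\omega')$, in this order, the scalar is
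\begin{equation}\label{loccoef}
e_\cA\prod_{l=0}^{c-1}\gamma(-l,\omega/\omega',\psi)^{-d}.
\end{equation}
The operator {\rm(b)} multiplies $Z(\cdot,\xi)$ by $\Gamma(s_r,\pi,\theta_r)$.
\end{lem}

\begin{proof}
By Lemma \ref{heredity} and the transitivity of Jacquet integrals, (a) multiplies $\lambda_\bs$ by a scalar depending only on the two factors. The zeta integral depends only on $\lambda_\bs\circ f$, so it is multiplied by the same scalar. For two characters, the operator acts on the open cell $\cA$ by convolution with $(\omega/\omega')(\Nr y)\nu(y)^{-c}$. The Fourier transform of this kernel is given by the functional equation of \cite{GJ72}, which yields \eqref{loccoef}; compare \cite[Proposition 4.2(1)]{Kak20}.

Consider (b) for non-archimedean $F$. Let $\bar U_1\subset U$ be the radical opposite to $P_1$. The sections supported in $P_1\bar U_1$ form the $UG$-stable subspace
\[
C_c^\infty(\bar U_1)\otimes(\theta_1\nu^{s_1}\times\dots\times\theta_{r-1}\nu^{s_{r-1}})\otimes I(s_r,\theta_r),
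\]
on which (b) acts through the last factor. Taking coinvariants, we get a $G$-equivariant embedding $J(s_r,\theta_r)\subset J(0,\theta_\bs)$. It is the identity on $C_c^\infty(G)$ and intertwines $M(s_r,\theta_r)$ with (b). By \eqref{reg} it respects the zeta integrals. So the assertion holds on $C_c^\infty(G)$, and hence everywhere by \eqref{reg}.

Let $F$ be archimedean, and let $Z_1$ be the zeta integral of $H_1$. Its functional equation \cite[Theorem 3.1]{Kak20} extends to smooth sections by the continuity proved in \S\ref{arch}. From \eqref{full} we get
\begin{equation}\label{stage}
Z(f,\xi)=\int_UZ_1\big((\rho(x)f)|_{H_1},\xi\big)\psi_U(x)^{-1}dx.
\end{equation}
Let $s_k$ stay in a bounded set. In the Iwasawa decomposition of $x$ relative to the parabolic subgroup opposite to $Q$, the $H_1$-component grows polynomially in $\|x\|$. The $(\cA^\times)^{k-1}$-component contributes an arbitrarily large negative power of $\|x\|$ once $\Re(s_i-s_{i+1})\gg0$ for $i<k$. So any given continuous seminorm of $(\rho(x)f)|_{H_1}$ is then integrable over $U$. After clearing finitely many poles in $s_k$, we see that \eqref{stage} remains valid in this region, both for $f$ and for its image under (b). We conclude by applying the functional equation of $Z_1$ under the integral sign.
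\end{proof}

The operator $M(0,\theta_\bs)$ is a composite of elementary operators. Each factor is replaced once by its $w$-conjugate, through (b), and each pair $(\theta_i\nu^{s_i},\theta_j^w\nu^{-s_j})$ with $i<j$ is exchanged once. The product of the Weyl representatives differs from $w$ by a sign on each block, and these signs act trivially on the characters $\theta(\omega)$. Restricting to $s_1=\dots=s_r=s$, we obtain the archimedean case of Theorem \ref{lfe} and the following.

\begin{prop}\label{multtheta}
We have $\Gamma(s,\pi,\theta_1\times\dots\times\theta_r)=\kappa(s)\prod_i\Gamma(s,\pi,\theta_i)$, where $\kappa$ is independent of $\pi$. If $\theta_i=\theta(\omega_i)$ for characters $\omega_i$, then
\[
\kappa(s)=\prod_{i<j}\Big(e_\cA\prod_{l=0}^{c-1}\gamma(2s-l,\omega_i\omega_j,\psi)^{-d}\Big).
\]
\end{prop}

\subsection{The normalization factor}\label{norm}
In the linear case put
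\[
\eta(s,\tau,\psi)=\prod_{l=0}^{c-1}\gamma(2s-l,\phi_\tau\otimes\phi_\tau,\psi).
\]
In the skew-hermitian case put
\[
\eta(s,\tau,\psi)=\prod_{i=0}^{n-1}\gamma(2s-2i,\operatorname{Sym}^2\phi_\tau,\psi)\,\gamma(2s-2i-1,\wedge^2\phi_\tau,\psi).
\]
In the hermitian case, multiply this last product by $\gamma(s-n+\frac12,\phi_\tau,\psi)$. Writing $\eta=\prod\gamma(ms-l,r\circ\phi_\tau,\psi)$, we also put
\[
L^-(s,\tau)=\prod L(ms-l,r\circ\phi_\tau),\qquad L^+(s,\tau)=\prod L(ms+l+1,r\circ\phi_\tau).
\]

Let $a=2^{cd}$. For $k=1$, the explicit formula for the Whittaker normalization \cite[Proposition 4.2 and Remark 5.8]{Kak20} says that the $\gamma$-factor of \cite{Kak20} satisfies
\begin{equation}\label{k=1}
\gamma^\V(s+\tfrac12,\pi\times\omega,\psi)=\Gamma(s,\pi,\theta(\omega))\,c_\pi(-1)\cdot b\,\omega(a)|a|^s\eta(s,\omega,\psi).
\end{equation}
Here $b\in\C^\times$ depends only on $\V$, $\psi$ and the measure on $\cA^-$. Its value is not needed.

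\begin{rem}
In the hermitian case, the factor $\gamma(s-n+\frac12,\omega,\psi)$ is missing from the formula in the arXiv version of \cite{Kak20}; the case $n=0$ shows that it is needed. For non-archimedean $F$ and split $D$, the formula with this factor is in \cite{Ike17}. The other cases follow from that one. Indeed, define $b(\omega|\cdot|^s)$ by \eqref{k=1}; it is independent of $\pi$ by the definition of $\gamma^\V$. The global computation of \S\ref{global} for $k=1$, compared with \cite[Theorem 5.7(10)]{Kak20}, gives $\prod_vb_v(\omega_v)=1$ for all Hecke characters. These are dense in the unitary dual of $\prod_{v\in S}\F_v^\times$ for each finite $S$, so every $b_v$ is constant.
\end{rem}

For general $k$ we define
\[
R(s,\tau,\psi)=b^ke_\cA^{k(k-1)/2}\,c_\tau(a)|a|^{ks}\,\eta(s,\tau,\psi).
\]

\section{Statement of the main theorem}\label{state}

\subsection{Definition of the $\gamma$-factor}

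\begin{df}
For irreducible representations $\pi$ of $G$ and $\tau$ of $\GL_k(F)$, we define
\[
\gamma^\V(s+\tfrac12,\pi\times\tau,\psi)=\Gamma(s,\pi,\Theta(\tau))\,c_\pi(-1)^k\,R(s,\tau,\psi).
\]
If $V=0$, we take $\Gamma=b=e_\cA=1$.
\end{df}

By Proposition \ref{multtheta} and \eqref{k=1},
\begin{equation}\label{ps}
\gamma^\V(s,\pi\times\tau,\psi)=\prod_{i=1}^k\gamma^\V(s,\pi\times\omega_i,\psi)
\end{equation}
whenever the support of $\tau$ consists of characters $\omega_i$. The definition does not depend on the order of the support. For archimedean $F$ this follows from \eqref{ps}. For non-archimedean $F$ it follows from Remark \ref{formal}(i), because $\Theta(\tau)$ has a unique irreducible subquotient of type $k$. By the same remark and Proposition \ref{type}, we may replace $\Theta(\tau)$ by $\theta(\tau)$ when $\tau$ is unitary generic and $\theta(\tau)$ is of type $k$.

\subsection{Main theorem}

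\begin{thm}[Main]\label{main}
For every local field $F$ of characteristic zero, every $\V$ and every $k\geq1$, the following hold.
\begin{enumerate}
\item\label{ut} (unramified twisting) $\gamma^\V(s,\pi\times\tau|\det|^{t},\psi)=\gamma^\V(s+t,\pi\times\tau,\psi)$.
\item\label{m1} (multiplicativity in $\pi$) If $\pi$ is a constituent of $\Ind_{P(W)}^G(\sigma_0\otimes\sigma_1)$, with $\sigma_0,\sigma_1$ irreducible, then
\[
\gamma^\V(s,\pi\times\tau,\psi)=\gamma^{\W_0}(s,\sigma_0\times\tau,\psi)\gamma^{\W_1}(s,\sigma_1\times\tau,\psi).
\]
\item\label{m2} (multiplicativity in $\tau$) If $\tau$ is a constituent of $\tau'\times\tau''$, with $\tau',\tau''$ irreducible, then
\[
\gamma^\V(s,\pi\times\tau,\psi)=\gamma^\V(s,\pi\times\tau',\psi)\gamma^\V(s,\pi\times\tau'',\psi).
\]
\item\label{one} ($\GL_1$-twists) For $k=1$, the factor is that of \cite{Kak20}.
\item\label{fe} (functional equation) $\gamma^\V(s,\pi\times\tau,\psi)\gamma^\V(1-s,\tilde\pi\times\tilde\tau,\psi^{-1})=1$.
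\item\label{sd} (self duality) $\gamma^\V(s,\tilde\pi\times\tau,\psi)=\gamma^\V(s,\pi\times\tau,\psi)$.
\item\label{dp} (dependence on $\psi$) For $x\in F^\times$,
\[
\gamma^\V(s,\pi\times\tau,\psi_x)=\chi_\V(x)^kc_\tau(x)^N|x|^{kN(s-\frac12)}\gamma^\V(s,\pi\times\tau,\psi).
\]
\item\label{triv} (trivial representation) In the hermitian and skew-hermitian cases, $\gamma^\V(s,1\times\tau,\psi)$ is respectively
\[
\prod_{j=-n}^n\gamma(s+j,\phi_\tau,\psi),\qquad \gamma(s,\chi_\V\otimes\phi_\tau,\psi)\prod_{j=1-n}^{n-1}\gamma(s+j,\phi_\tau,\psi).
\]
The second expression means $1$ if $n=0$.
\item\label{gl} ($\GL_n$-factor) In the linear case,
\[
\gamma^\V(s,\pi\times\tau,\psi)=\gamma(s,\phi_\pi\otimes\phi_\tau,\psi)\gamma(s,\phi_{\tilde\pi}\otimes\phi_\tau,\psi).
\]
\item\label{ar} (archimedean Langlands compatibility) If $F$ is archimedean, then \eqref{expected} holds.
\item\label{gfe} (global functional equation) Let $\V$ be defined over a number field $\F$, and suppose that $G$ is not the split group $\mathrm O_2$. Let $\Pi$ and $\T$ be irreducible unitary cuspidal automorphic representations of $G(\A)$ and $\GL_k(\A)$, and let $\psi$ be a non-trivial character of $\A/\F$. For every sufficiently large finite set $S$ of places, the partial $L$-function $L^S(s,\Pi\times\T)$ continues meromorphically and
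\[
L^S(s,\Pi\times\T)=\prod_{v\in S}\gamma^\V(s,\Pi_v\times\T_v,\psi_v)\cdot L^S(1-s,\tilde\Pi\times\tilde\T).
\]
\end{enumerate}
The properties \eqref{ut}--\eqref{one}, \eqref{dp}, \eqref{gl} and \eqref{gfe} characterize this family of factors.
\end{thm}

\section{Proof of the main theorem}\label{proof}

Properties \eqref{ut} and \eqref{one} are immediate from the definition. Property \eqref{ar} follows from \eqref{ps} and \cite[Theorem 5.7(9)]{Kak20}.

\subsection{Uniqueness}\label{uniq}
We use Poincar\'e series as in \cite[Appendice 1]{Hen84}.

\begin{lem}\label{poin}
Let $G$ be one of our groups over a number field $\F$, let $v_0\ne v_1$ be finite places, and let $\prod K_v$ be an open compact subgroup of the finite adelic group.
\begin{enumerate}
\item Up to an unramified twist, every supercuspidal representation of $G(\F_{v_0})$ is the component of a unitary cuspidal $\Pi$ which has $K_v$-fixed vectors at all other finite places. No twist is needed if its coefficients have compact support.
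\item Consider the unitary cuspidal $\Pi$ which are supercuspidal at $v_1$ and have $K_v$-fixed vectors at all finite $v\neq v_0,v_1$. In the linear case, their components at $v_0$ are Zariski dense in every Bernstein component.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi=\otimes\varphi_v$ be a non-zero test function on $G(\A)$, one of whose finite components is a cusp form. If $\varphi_\infty$ is supported near $1$ and $\varphi_\infty(1)\neq0$, then $\sum_{\gamma\in G(\F)}\varphi(\gamma g)$ is non-zero, cuspidal and compactly supported. Hence $\Pi(\varphi)\neq0$ for some unitary cuspidal $\Pi$. We take the characteristic function of $K_v$ at the unspecified finite places. For (1), take $\varphi_{v_0}$ in the given Bernstein component, and a matrix coefficient of the contragredient if this has compact support. For (2), let $z\neq0$ be a regular function on the given component and take $\varphi_{v_0}\in zC_c^\infty(G(\F_{v_0}))$. Then $z(\Pi_{v_0})\neq0$.
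\end{proof}

Consider two families with the characterizing properties. By \eqref{m2} and \eqref{one}, they agree when $\tau$ is a constituent of a principal series, and in particular for archimedean $F$. By \eqref{m1}, \eqref{m2} and \eqref{gl}, we may assume that $\V$ is $\epsilon$-hermitian, that $\tau$ is supercuspidal, and that $\pi$ has compactly supported coefficients. Realize $(F,D,\V)$ at a place $v_0$ of a number field. Lemma \ref{poin} gives $\Pi$ and $\T$ with components $\pi$ and an unramified twist of $\tau$ at $v_0$, such that $\T$ is unramified at the other finite places. The two families agree at all $v\neq v_0$, and hence at $v_0$ by \eqref{gfe}. Properties \eqref{ut} and \eqref{dp} finish the proof of uniqueness.

\subsection{The global functional equation}\label{global}
Let $\theta(\T)=\otimes\theta(\T_v)$ be the discrete automorphic representation of $L(\A)$ given by \cite{Bad08,BR10}. Its Fourier coefficient $\lambda$ along $(U_L,\psi_U)$ is non-zero \cite[Theorem 1.1(3)]{Cai23}. By Proposition \ref{type} and Lemma \ref{heredity}, every $\theta(\T_v)$ is of type $k$, and $\lambda$ is factorizable. So $\Delta(G(\A))$ acts on $\lambda$ by an automorphic character $\chi$. The Eisenstein series $\mathcal E(f_s)$ attached to a smooth section of $I(s,\theta(\T))$ is meromorphic and of moderate growth, and $\mathcal E(f_s)=\mathcal E(Mf_s)$ for the Tamagawa measure \cite{Lap08}. Let $\mathcal E^\psi$ be its Fourier coefficient along $(U,\psi_U)$.

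For $v\notin S$ take the spherical section. For $v\in S$ take a section supported in $\Omega$ whose restriction to $U'G$ is independent of $s$. At one finite place $v_0\in S$, apply to this section the element $z_s'$ of \S\ref{nonarch}. Then both $f_{v_0,s}$ and $Mf_{v_0,s}$ have classes in $C_c^\infty(G(\F_{v_0}))$.

The restriction of $\mathcal E^\psi(f_s)$ to $G(\A)\Delta(G(\A))$ depends only on the class of $f_{v_0,s}$. For a section supported in $\Omega$ at $v_0$, only the rational points of $P\backslash\Omega$ contribute to the Eisenstein series on $U(\A)G(\A)\Delta(G(\A))$. Hence, for $\Re s\gg0$,
\begin{equation}\label{unfold}
\chi(g_2)^{-1}\mathcal E^\psi\big(f_s;g_1g_2^{-1}\Delta(g_2)\big)=\sum_{\gamma\in G(\F)}W_{f_s}(g_2^{-1}\gamma g_1).
\end{equation}
The same formula holds for $Mf_s$ when $\Re s\ll0$. In these ranges everything converges absolutely, by the moderate growth of automorphic forms.

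Suppose that $\V$ is $\epsilon$-hermitian. Integrate \eqref{unfold} against cusp forms in $\Pi$ and $\tilde\Pi$, in the variables $g_1$ and $g_2$. The right hand side becomes the adelic integral $Z(f_s,\xi)$ for a matrix coefficient $\xi$ of $\Pi$. This integral is therefore meromorphic, and
\begin{equation}\label{gl=}
Z(f_s,\xi)=Z(Mf_s,\xi).
\end{equation}
In all cases, Proposition \ref{unram} below gives, for factorizable data,
\begin{equation}\label{euler}
Z(f_s,\xi)=\frac{L^S(s+\frac12,\Pi\times\T)}{L^{+,S}(s,\T)}\prod_{v\in S}Z(f_{v,s},\xi_v).
\end{equation}

We now prove \eqref{gl=} in the linear case. Write $G(\A)=\R_{>0}\times G(\A)^1$. Replace $g_1$ by $tg_1$ with $t\in\R_{>0}$, and integrate $g_1,g_2$ over $G(\F)\backslash G(\A)^1$ only. We get a function $\mathcal I(t,s)$, meromorphic in $s$. Let $\xi_y$ be the twist of $\xi$ by the $iy$-th power of the absolute value of the reduced norm of $B$. The Fourier transform of $\mathcal I$ in $\log t$ is $Z(f_s,\xi_y)$ for $\Re s\gg0$, and $Z(Mf_s,\xi_y)$ for $\Re s\ll0$.

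For $\xi_y$, the numerator in \eqref{euler} is a product of partial Rankin--Selberg $L$-functions of the Jacquet--Langlands transfer of $\Pi$ and its dual, evaluated at $s+\frac12\pm iy$. These have finitely many poles and polynomial growth in vertical strips \cite{GS01}. We cancel the poles by applying to $f_{v_0,s}$ finitely many operators $1-\alpha q^{-cs}\rho(\varpi^{\pm1})$, with $\varpi$ in the center of $G(\F_{v_0})$. The archimedean factors in \eqref{euler} decrease rapidly in $y$. So the Fourier inversion formula expressing $\mathcal I$ through \eqref{euler} continues to all $s$. Comparing Fourier transforms for $\Re s\ll0$ gives \eqref{gl=}.

For $v\notin S$, the operator $M$ multiplies the spherical section by $L^-(s,\T_v)/L^+(s,\T_v)$, by the Gindikin--Karpelevich formula. By \cite{Sha90,CST17} and the Rankin--Selberg theory,
\[
L^{-,S}(s,\T)=\prod_{v\in S}\eta(s,\T_v,\psi_v)\cdot L^{+,S}(-s,\tilde\T).
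\]
Choose the data so that the local integrals are non-zero. Then \eqref{gl=}, \eqref{euler} and Theorem \ref{lfe} give
\[
L^S(s+\tfrac12,\Pi\times\T)=\prod_{v\in S}\eta(s,\T_v,\psi_v)\Gamma(s,\Pi_v,\theta(\T_v))\cdot L^S(\tfrac12-s,\Pi\times\tilde\T).
\]
We may replace $\Pi$ by $\tilde\Pi$ on the right, since $\std$ is self-dual. The signs $c_{\Pi_v}(-1)$ and $e_{\cA_v}$ and the factors $c_{\T_v}(a)|a|_v^{ks}$ each have product $1$. So \eqref{gfe} holds up to the constant $(\prod_{v\in S}b_v)^k$. Comparison with \cite[Theorem 5.7(10)]{Kak20} for $k=1$ shows that $\prod_{v\in S}b_v=1$.

\subsection{The trivial representation and the linear case}\label{minimal}
We prove \eqref{triv}. Realize $(F,D,\V)$ at a place $v_0$ of a number field, in such a way that $G$ is compact at another real place. This is possible by weak approximation: at that place we take a definite form, with $D$ non-split in the hermitian case and split in the skew-hermitian case. Then the trivial representation of $G(\A)$ is cuspidal. Compare \eqref{gfe} with the functional equation of \cite{GJ72}. We see that, for cuspidal $\T$, the formula \eqref{triv} holds at $v_0$ if it holds at all other places. Both sides are continuous in $\psi$ by Remark \ref{formal}(ii), so we may assume that $\psi$ is a component of a global character. We apply this three times.

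First let $k=1$. The formula is known for the characters $|\cdot|^t$ by \cite[Proposition 7.1]{Kak20}, and for split $G$ by multiplicativity. Up to $|\cdot|^t$, any character of $F^\times$ extends to a Hecke character which has the form $|\cdot|^{t_v}$ at all other places, except for one finite place where $G$ is split. (That place is used to correct the value at $-1$.) This settles $k=1$. By \eqref{ps}, it settles every $\tau$ supported on characters.

Next, Lemma \ref{poin}(1) gives the formula for supercuspidal $\tau$.

Finally, Lemma \ref{poin}(2) gives it for a Zariski dense subset of each Bernstein component of $\GL_k(F)$. By Theorem \ref{lfe}(3), it holds for all $\tau$.

The proof of \eqref{gl} is parallel. For $\tau$ supported on characters, it follows from \eqref{ps} and \cite[Theorem 5.7(8)]{Kak20}. Now let $\Pi$ be any unitary cuspidal representation of a global form of $G$. We compare \eqref{gfe} with the Rankin--Selberg functional equation for its Jacquet--Langlands transfer \cite{Bad08,BR10}. The local transfer preserves the right hand side of \eqref{gl}. Indeed, it sends a standard module to zero or, up to sign, to the standard module with the same parameter, and the constituents of a standard module have the same Artin $\gamma$-factors. So if \eqref{gl} is known for $\T_v$ at all $v\ne v_0$, it holds for $\T_{v_0}$ and every $\Pi_{v_0}$. It then holds for $\T_{v_0}$ and every $\pi$, by Lemma \ref{poin}(2) and the rationality in $\pi$ noted in \S\ref{nonarch}. The last two steps above now apply without change.

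\subsection{Formal properties}
By definition,
\begin{equation}\label{ratio}
\frac{\gamma^\V(s+\frac12,\pi\times\tau,\psi)}{\gamma^\V(s+\frac12,1\times\tau,\psi)}=c_\pi(-1)^k\frac{\Gamma(s,\pi,\Theta(\tau))}{\Gamma(s,1,\Theta(\tau))}.
\end{equation}
By \S\ref{minimal}, the denominator on the left is an Artin factor. It satisfies \eqref{m2}, \eqref{fe} and \eqref{dp}. Hence \eqref{dp} follows from Remark \ref{formal}(ii). For non-archimedean $F$, \eqref{m2} follows from Proposition \ref{multtheta}. For archimedean $F$, it follows from \eqref{ar} and the multiplicativity of Artin $\gamma$-factors.

To prove \eqref{fe}, we may therefore assume that $\tau$ is supercuspidal or a character. Put $\theta=\theta(\tau)$. Comparing characters, we see that $\theta^w\cong\theta(\tilde\tau)$. Since $M(-s,\theta^w)M(s,\theta)$ is a scalar, the product $\Gamma(s,\pi,\theta)\Gamma(-s,\pi,\theta^w)$ is independent of $\pi$. By \eqref{ratio}, we obtain \eqref{fe} with $\pi$ in place of $\tilde\pi$.

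Once \eqref{m1} is proved, the family $\gamma^\V(s,\tilde\pi\times\tau,\psi)$ also has the characterizing properties; for \eqref{one} we use \cite[Theorem 5.7(5)]{Kak20}. Then \S\ref{uniq} gives \eqref{sd}, and \eqref{fe} follows.

\subsection{Multiplicativity in $\pi$}
By \eqref{m2} and the case $k=1$, we may assume that $F$ is non-archimedean and that $\theta=\theta(\tau)$ with $\tau$ supercuspidal. Throughout, $s$ is generic.

Let $\mu$ be a cocharacter of $G$ defining $P(W)=G^\flat U_G$. Conjugation by $\mu$ gives a $*$-stable decomposition $\cA=\cA_-\oplus\cA^\flat\oplus\cA_+$ according to the sign of the weight. Here $\cA^\flat$ is the product of the algebras attached to $\W_0$ and $\W_1$. We mark with $\flat$ the objects attached to $\cA^\flat$, which are products of two objects of the kind considered so far. The cocharacter $\Delta\mu$ defines a parabolic subgroup $H^\flat U_H$ of $H$.

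Let $\delta_G,\delta_H,\delta_L$ be the moduli of $G^\flat,H^\flat,L^\flat$ on $U_G,U_H,L\cap U_H$ respectively. Let $\alpha(h)$ be the modulus of $h\in H^\flat$ acting on $\cA_+^{2k}$. From the block forms of the Lie algebras we read off
\begin{equation}\label{moduli}
\delta_L=\alpha^k\ \text{ on }L^\flat,\qquad \delta_H=\delta_G\,\alpha^{2k-1}\ \text{ on }G^\flat.
\end{equation}

\subsubsection{The descent map}
The following is the analogue of the map in \cite[Proposition 1]{LR05}. The unnormalized Jacquet module of $\theta$ along $L\cap U_H$ is $\theta^\flat\otimes\delta_L^{1/2-1/(2k)}$. For split $D$ this is Zelevinsky's formula for the representation attached to a segment. The general case follows because $\mathrm{LJ}$ commutes with Jacquet functors \cite{Bad08}. Let $j$ be the projection to this Jacquet module, and put $\beta=\delta_H^{1/2}\alpha^{-1/2}$. Define, by meromorphic continuation,
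\[
\Psi f(h)=\beta(h)^{-1}\int_{(P\cap U_H)\backslash U_H}j(f(xh))\,dx\qquad(h\in H^\flat).
\]
Under left translation by $L^\flat$, the integral transforms by $\theta^\flat\nu^s\delta_{P^\flat}^{1/2}\delta_H^{1/2}\delta_L^{-1/(2k)}$. By \eqref{moduli}, $\Psi$ therefore maps $I(s,\theta)$ to $I^\flat(s,\theta^\flat)$. Let $\Psi'$ be the same map for $I(-s,\theta^w)$. We claim that
\begin{equation}\label{commute}
\Psi'\circ M=\kappa_1(s)\,M^\flat\circ\Psi
\end{equation}
for a non-zero rational function $\kappa_1$.

To see this, consider the four parabolic subgroups
\[
Q_1=L^\flat(L\cap U_H)U_P,\quad Q_2=L^\flat(L\cap U_H)\bar U_P,\quad Q_3=P^\flat U_H,\quad Q_4=\bar P^\flat U_H
\]
with Levi subgroup $L^\flat$. The map $j$ embeds $I(s,\theta)$ in a representation induced from $Q_1$. Up to translation by $w$, the two composites in \eqref{commute} are the products of standard intertwining operators $J_{Q_4|Q_2}J_{Q_2|Q_1}$ and $J_{Q_4|Q_3}J_{Q_3|Q_1}$. Each is $J_{Q_4|Q_1}$ times a product of Harish-Chandra's rank one functions \cite[IV.3]{Wal03}. All the $Q_i$ contain $L\cap U_H$, so only roots outside $L$ are crossed. The parameter $s$ is non-constant on these roots, and the claim follows.

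Suppose that $f$ is supported in $\Omega$. Since $p_k$ is invariant under conjugation by $\Delta\mu$, we have $p_k(xh)=p_k(h)$ for $x\in U_H$ and $h\in H^\flat$. The $U_H$-orbit of $Ph$ is the set of points which $\Delta\mu$ contracts to $Ph$. So, in the coordinates $P\backslash\Omega=U'\times G$, the intersection with $P\backslash PU_HH^\flat$ is the attracting set of $\Delta\mu$. This is the closed set $(U'\cap H^\flat U_H)\times P(W)$. It follows that:
\begin{equation}\label{support}
\begin{gathered}
\text{the integrand of $\Psi f$ has compact support, $\Psi f$ is supported in $\Omega^\flat$,}\\
\text{and $W_{\Psi f}(1)$ depends only on the restriction of $f$ to $PUU_G$.}
\end{gathered}
\end{equation}

\subsubsection{Exchange of roots}
The map $I(s,\theta)\to J^\flat(s,\theta^\flat)$ induced by $\Psi$ is equivariant for $U^\flat U_H$ rather than for $U$. We correct this by the deformation argument of \cite{GGS17}. Let $\mathfrak h_{ij}$ be the part of $\mathfrak h$ of degree $i$ and of weight $j$ for $\Delta\mu$, so that $E\in\mathfrak h_{10}$. For $t\ge0$ put
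\[
U_t=\exp\bigoplus_{tj-i>1/2}\mathfrak h_{ij}.
\]
The formula for $\psi_U$ defines a character of $U_t$. We have $U_0=U$, and $U_t=U^\flat U_H$ for large $t$. The group $U_t$ changes at finitely many values of $t$. At such a value, the groups $U_{t-}$ and $U_{t+}$ just before and after it are extensions by $U_t$ of
\[
\mathfrak w^\pm=\bigoplus_{tj-i=1/2,\ \pm j>0}\mathfrak h_{ij}.
\]
Since $E$ lies in an $\mathfrak{sl}_2$-triple adapted to the grading, $\operatorname{ad}E$ is injective in negative degrees. Hence the pairing $\langle y,x\rangle=\frac12\Tr(E[y,x])$ on $\mathfrak w^-\times\mathfrak w^+$ has no left kernel.

Let $\ell$ be a $(U_{t+},\psi_U)$-equivariant linear map on a smooth representation of $H$. Then
\[
\ell(e^ye^xv)=\psi(\langle y,x\rangle)\,\ell(e^yv)\qquad(y\in\mathfrak w^-,\ x\in\mathfrak w^+).
\]
Taking $x$ small, we see that $y\mapsto\ell(e^yv)$ has compact support. So $v\mapsto\int_{\mathfrak w^-}\ell(e^yv)\,dy$ is defined, and it is $(U_{t-},\psi_U)$-equivariant. It is non-zero if $\ell\ne0$, because averaging $v$ against a test function on $\mathfrak w^+$ multiplies the integrand by an arbitrary test function.

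Apply these steps in succession to $\Psi$. We obtain a map
\[
\Phi:J(s,\theta)\to J^\flat(s,\theta^\flat).
\]
For each $f$, the element $\Phi f$ is the class of $\Psi f_1$ for a finite linear combination $f_1$ of $U$-translates of $f$. The group $P(W)$ normalizes all $U_t$ and fixes $E$. The modulus of $G^\flat$ on the sum $\bigoplus_{i<0,\,j<0}\mathfrak h_{ij}$ of all the $\mathfrak w^-$ is its modulus on $\cA_-^{k-1}$, namely $\alpha^{1-k}$. By \eqref{moduli} we have $\beta\alpha^{1-k}=\delta_G^{1/2}$. Hence
\begin{equation}\label{equiv}
\Phi(\rho(gx)f)=\delta_G(g)^{1/2}\rho(g)\Phi f\qquad(g\in G^\flat,\ x\in U_G).
\end{equation}
If $\Phi'$ is obtained in the same way from $\Psi'$, then \eqref{commute} gives $\Phi'M=\kappa_1M^\flat\Phi$.

\begin{lem}\label{const}
There is a scalar $\kappa_2(s)\ne0$ such that $\Phi\varphi=\kappa_2\varphi^\flat$ for $\varphi\in C_c^\infty(G)$, where
\[
\varphi^\flat(g)=\delta_G(g)^{1/2}\int_{U_G}\varphi(gx)\,dx.
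\]
The same holds for $\Phi'$.
\end{lem}

\begin{proof}
By \eqref{support}, $\Phi$ maps $C_c^\infty(G)$ to $C_c^\infty(G^\flat)$, and the distribution $\varphi\mapsto\Phi\varphi(1)$ is supported on $U_G$. By \eqref{equiv}, this distribution is right $U_G$-invariant, so it is $\kappa_2$ times the Haar measure of $U_G$. The formula follows from \eqref{equiv}.

Suppose that $\kappa_2=0$. By \eqref{equiv}, the functional $Z^\flat(\Phi(\cdot),1)$ defines a $G$-map $J(s,\theta)\to\Ind_{P(W)}^G1$. This map kills $z_sJ(s,\theta)$, while $z_s$ acts on the target by a non-zero scalar. So the functional is zero. Since each exchange step preserves non-vanishing, $Z^\flat(\Psi(\cdot),1)=0$. But this fails for a section supported in a small neighborhood of $P$ with $\lambda^\flat(j(f(1)))\ne0$.
\end{proof}

\subsubsection{End of the proof}
Put $\sigma=\sigma_0\otimes\sigma_1$ and $\Sigma=\Ind_{P(W)}^G\sigma$. By Proposition \ref{key}, there is $\varphi\in C_c^\infty(G)$ with $\pi(\varphi)\neq0$ and $M\varphi\in C_c^\infty(G)$. By Lemma \ref{const} and the functional equation for $G^\flat$,
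\[
\sigma((M\varphi)^\flat)=\kappa_3(s)\,\Gamma^\flat(s,\sigma,\theta^\flat)\,\sigma(\varphi^\flat),
\]
where $\kappa_3$ is independent of $\sigma$ and $\varphi$. The same holds for all two-sided translates of $\varphi$. The operator $\Sigma(\varphi)$ has kernel $(x,y)\mapsto\sigma(\varphi(x^{-1}\,\cdot\,y)^\flat)$. Therefore $\Sigma(M\varphi)=\kappa_3\Gamma^\flat\Sigma(\varphi)$. Passing to the subquotient $\pi$, we get
\[
\Gamma(s,\pi,\theta)=\kappa_3(s)\,\Gamma^\flat(s,\sigma,\theta^\flat).
\]
Since $c_\pi(-1)=c_\sigma(-1)$, the formula \eqref{m1} holds up to a factor independent of $\pi$ and $\sigma$. For $\pi=1$ and $\sigma=\delta_G^{-1/2}$, it holds exactly, by \eqref{triv} and \eqref{gl}. So the factor is $1$.

\section{Calculations}\label{calc}

Two statements were used above without proof.

\subsection{Archimedean Speh representations}\label{realspeh}
We finish the proof of Proposition \ref{type}. It suffices to treat $F=\R$, $\phi_\tau=D_l$ and one simple factor $B$. If $B$ is split, the assertion is the realization of Speh representations by Sahi and Stein \cite{SS90}.

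Let $B=\mathrm M_n(\mathbb H)$, and let $\Sigma(s)=\nu^{s/2}\times\nu^{-s/2}$ be the degenerate principal series of $\GL_{2n}(\mathbb H)$. We must show that $\theta(\tau)$ is a quotient of $\Sigma(-l)$. By \cite[Theorem 13.8]{BR10}, the two are equal if $l=1$. If $l\ge2$, then $\theta(\tau)$ is the Langlands quotient of
\[
\zeta_l\nu^{n-\frac12}\times\zeta_l\nu^{n-\frac32}\times\dots\times\zeta_l\nu^{\frac12-n},
\]
where $\zeta_l$ is the irreducible $l$-dimensional representation of $\mathbb H^\times/\R_{>0}$.

The $K$-types of $\Sigma(s)$ have multiplicity one and highest weights $(a_1,a_1,\dots,a_n,a_n)$, with $a_1\ge\dots\ge a_n\ge0$. By \cite{OP12}, the normalized intertwining operator $\Sigma(s)\to\Sigma(-s)$ acts on such a $K$-type by
\[
\prod_{j=1}^n\frac{(c_j-s)_{a_j}}{(c_j+s)_{a_j}},\qquad c_j=2(n-j+1),
\]
where $(x)_a=x(x+1)\cdots(x+a-1)$. At $s=-l$, the pole has maximal order exactly when $a_n\ge l-1$, and the corresponding leading coefficients all have the same sign. So $\Sigma(-l)$ has a unitary quotient whose $K$-types are those with $a_n\ge l-1$. An irreducible summand of this quotient has lowest $K$-type $(l-1,\dots,l-1)$.

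The Langlands quotient of $\zeta_{l_1}\nu^{t_1}\times\dots\times\zeta_{l_{2n}}\nu^{t_{2n}}$ has lowest $K$-type with extremal weight $(l_i-1)_i$ \cite{Vog81}. So our summand has all $l_i=l$. Its infinitesimal character is the multiset $\{t_i\pm l/2\}$, which determines the multiset $\{t_i\}$. Comparing with $\Sigma(-l)$, we get $\{t_i\}=\{n-\frac12,\dots,\frac12-n\}$. Hence the summand is $\theta(\tau)$.

\subsection{The unramified integral}
Let $F$ be non-archimedean with $q$ odd, let $D$ be split, and let $\V$ and $\psi$ be unramified. Give volume one to the groups of integral points. For split groups, the following formula goes back to \cite{CFGK19}. We give a proof in the manner of \cite{CS80}, which covers all our groups.

\begin{prop}\label{unram}
Let $\pi$ and $\tau$ be unramified, and let $\xi^\circ$ be the spherical function of $\pi$. If $f^\circ_s$ is a spherical section of $I(s,\Theta(\tau))$, then
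\[
Z(f_s^\circ,\xi^\circ)=\lambda(f_s^\circ(1))\,\frac{L(s+\frac12,\pi\times\tau)}{L^+(s,\tau)}.
\]
\end{prop}

\begin{proof}
The case $k=1$ is \cite[Proposition 3]{LR05}. By \S\ref{nonarch}, the coefficients of both sides, as series in $q^{-s}$, are regular functions of the Satake parameter of $\pi$. So we may assume that $\pi$ is tempered.

Let $Z(\bs)$ be the integral \eqref{full} for the normalized spherical section of $I(0,\nu^{s_1}\times\dots\times\nu^{s_k})$. Put $e(s)=\prod_{l=1}^c\zeta_F(s+l)^d$. On $\GL_2(\cA)$, the Jacquet integral of the normalized spherical vector is $e(s_1-s_2)^{-1}$. Indeed, the Godement section attached to the integral matrices has value $e(s_1-s_2)$ at $1$ and has Jacquet integral $1$. By Lemma \ref{elem} and these two rank one formulas, the rational function
\[
Z^*(\bs)=Z(\bs)\prod_i\frac{L^+(s_i,1)}{L(s_i+\frac12,\pi\times1)}\prod_{i<j}e(s_i-s_j)e(s_i+s_j)
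\]
is invariant under permutations and sign changes of the $s_i$.

We show that $Z^*$ has no poles. Put $x_i=\Re s_i$. By Proposition \ref{key} and \eqref{reg}, the real part of a polar divisor is an affine hyperplane, and $Z$ is regular when all $x_i$ exceed some $C>0$. So $Z^*$ is regular for $x_1\ge\dots\ge x_k>C$, and by symmetry whenever all $|x_i|>C$. A hyperplane avoiding this set is given by fixing one coordinate. By symmetry, we may assume that it is $x_k=x$ for some $x\geq0$.

For tempered $\pi$, the integral $Z_1$ converges absolutely when $\Re s_k>-\frac12$ \cite[Lemma 7.2]{Yam14}. It is then bounded by a multiple of the supremum of the section on a maximal compact subgroup. The estimate following \eqref{stage} now shows that \eqref{full} converges absolutely for $x_k$ near $x$, provided that $x_i-x_{i+1}\gg0$ for $i<k$. This excludes the hyperplane.

Thus $Z^*$ is an invariant Laurent polynomial in the $q^{-s_i}$. Let all $x_i-x_{i+1}$ and $x_k$ tend to $+\infty$. The integrand of \eqref{full} tends to zero unless all $p_i(\kappa)$ are units, where $\kappa$ is the compact Iwasawa component. Since \eqref{open} holds over the ring of integers, this means that the point of $U\times G$ is integral. By dominated convergence, $Z^*\to1$. Hence $Z^*=1$.

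Finally, let $\bs$ tend to infinity in the direction $(1,\dots,1)$. This shows that the Jacquet integral of the normalized spherical vector is $\prod_{i<j}e(s_i-s_j)^{-1}$. The remaining factors in $Z^*=1$ give the proposition.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Application to Langlands parameters}\label{appl}

Let $\V$ be $\epsilon$-hermitian. In this section we use the following statement.
\begin{itemize}
\item[(WL)] Over a number field, every cuspidal automorphic representation $\Pi$ of $G(\A)$ has a weak lift to an isobaric automorphic representation $\Sigma$ of $\GL_N(\A)$. That is, the Satake parameters at almost all places, and the infinitesimal characters at the archimedean places, correspond under $\std$.
\end{itemize}
This is the theorem of Shin \cite{Shi24}, following Arthur \cite{Art13}, applied to the identity component of $G$. It is conditional there on the weighted fundamental lemma, which is proved in the preprint \cite{HD26}. In contrast with \cite[\S6.4.4]{Kak20}, we assume neither a local Langlands correspondence for $G$ nor any property of $\Sigma$ at the ramified finite places.

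\begin{thm}\label{param}
Admit {\rm(WL)}, and let $F$ be non-archimedean.
\begin{enumerate}
\item For every irreducible representation $\pi$ of $G$, there is a unique semisimple $N$-dimensional representation $\varphi_\pi$ of the Weil group $W_F$ such that
\[
\gamma^\V(s,\pi\times\tau,\psi)=\gamma(s,\varphi_\pi\otimes\phi_\tau,\psi)
\]
for all $k$ and all irreducible representations $\tau$ of $\GL_k(F)$.
\item If $\pi=\Pi_{v_0}$ for a cuspidal $\Pi$ with weak lift $\Sigma$, then $\varphi_\pi$ is the semisimplification of the Weil--Deligne representation $\phi_{\Sigma_{v_0}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varphi$ be semisimple and $\varrho$ irreducible, and let $m(\varrho)$ denote the multiplicity of $\varrho$ in $\varphi$. The order of $\gamma(s,\varphi\otimes\tilde\varrho,\psi)$ at $s=0$ is $m(\varrho)-m(\varrho|\cdot|)$. So the zeros and poles of the twisted $\gamma$-factors determine $\varphi$. This proves uniqueness.

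For existence, we may assume that $\pi$ has compactly supported coefficients, by \eqref{m1} and \eqref{gl} of Theorem \ref{main}. Realize $(F,D,\V)$ at a place $v_0$ of a totally imaginary number field. By Lemma \ref{poin}, there is a cuspidal $\Pi$ with $\Pi_{v_0}=\pi$ which is spherical for a special maximal compact subgroup at every other finite place $v$. Such a $\Pi_v$ is a constituent of the representation induced from an unramified character of a minimal Levi subgroup. By \eqref{m1}, \eqref{triv} and \eqref{gl}, it satisfies (1), with $\det\varphi_{\Pi_v}=\chi_{\V_v}$.

Let $\Sigma$ be a weak lift of $\Pi$. Its central character is $\chi_\V$. For a unitary cuspidal $\T$, put
\[
r_v(s)=\gamma^\V(s,\Pi_v\times\T_v,\psi_v)\big/\gamma(s,\phi_{\Sigma_v}\otimes\phi_{\T_v},\psi_v).
\]
Then $\prod_vr_v=1$, by \eqref{gfe} and the Rankin--Selberg functional equation. We have $r_v=1$ outside a finite set $S$ independent of $\T$. We also have $r_v=1$ at the complex places, by \eqref{ar}, because over $\C$ an Artin $\gamma$-factor depends only on the infinitesimal character.

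Let $\tau$ be supercuspidal. Globalize it by Lemma \ref{poin}(1), and twist by a Hecke character which is unramified at $v_0$ and highly ramified at the other finite places of $S$. At these places, $r_v=1$ by Deligne's stability theorem \cite[Lemme 4.16]{Del73}, since the two parameters have the same dimension and determinant. Hence $r_{v_0}=1$. By \eqref{ut}, \eqref{m2} and \eqref{dp}, the semisimplification of $\phi_{\Sigma_{v_0}}$ satisfies (1).

For (2), the number field and $\Pi$ are arbitrary, and we choose $\T$ in the same way. By (1), the factors $r_v$ at the finite places $v\ne v_0$ have no zeros or poles. The zeros and poles of the archimedean factors lie on finitely many horizontal lines. Those of $r_{v_0}$ are invariant under $s\mapsto s+2\pi i/\log q$. So $r_{v_0}$ has none, and (2) follows from the first paragraph.
\end{proof}

\begin{thebibliography}{CFGK19}
\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.
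\bibitem[Bad08]{Bad08} A. I. Badulescu, Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations, Invent. Math. 172 (2008).
\bibitem[BR10]{BR10} A. I. Badulescu and D. Renard, Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence, Compos. Math. 146 (2010).
\bibitem[Ber72]{Ber72} J. Bernstein, The analytic continuation of generalized functions with respect to a parameter, Funct. Anal. Appl. 6 (1972).
\bibitem[BD84]{BD84} J. Bernstein (r\'edig\'e par P. Deligne), Le ``centre'' de Bernstein, in \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984.
\bibitem[BZ77]{BZ77} J. Bernstein and A. Zelevinsky, Induced representations of reductive $p$-adic groups I, Ann. Sci. \'Ec. Norm. Sup. 10 (1977).
\bibitem[BK00]{BK00} A. Braverman and D. Kazhdan, $\gamma$-functions of representations and lifting, Geom. Funct. Anal., Special Volume (2000).
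\bibitem[Cai21]{Cai21} Y. Cai, Twisted doubling integrals for classical groups, Math. Z. 297 (2021); arXiv:1908.10298.
\bibitem[Cai23]{Cai23} Y. Cai, Quaternionic Speh representations, Doc. Math. 28 (2023); arXiv:2112.06208.
\bibitem[CFGK19]{CFGK19} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, Doubling constructions and tensor product $L$-functions: the linear case, Invent. Math. 217 (2019).
\bibitem[CFK22]{CFK22} Y. Cai, S. Friedberg and E. Kaplan, The generalized doubling method: local theory, Geom. Funct. Anal. 32 (2022).
\bibitem[CFK24]{CFK24} Y. Cai, S. Friedberg and E. Kaplan, Doubling constructions: global functoriality for non-generic cuspidal representations, Ann. of Math. 200 (2024).
\bibitem[CS80]{CS80} W. Casselman and J. Shalika, The unramified principal series of $p$-adic groups II, Compos. Math. 41 (1980).
\bibitem[CST17]{CST17} J. Cogdell, F. Shahidi and T.-L. Tsai, Local Langlands correspondence for $\GL_n$ and the exterior and symmetric square $\varepsilon$-factors, Duke Math. J. 166 (2017).
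\bibitem[Del73]{Del73} P. Deligne, Les constantes des \'equations fonctionnelles des fonctions $L$, Lecture Notes in Math. 349, 1973.
\bibitem[GPSR87]{GPSR87} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, 1987.
\bibitem[GS01]{GS01} S. Gelbart and F. Shahidi, Boundedness of automorphic $L$-functions in vertical strips, J. Amer. Math. Soc. 14 (2001).
\bibitem[Gin89]{Gin89} V. Ginzburg, Admissible modules on a symmetric space, Ast\'erisque 173--174 (1989).
\bibitem[GJ72]{GJ72} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.
\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch and S. Sahi, Generalized and degenerate Whittaker models, Compos. Math. 153 (2017).
\bibitem[GK23]{GK23} D. Gourevitch and E. Kaplan, Multiplicity one theorems for the generalized doubling method (with an appendix by A. Aizenbud and D. Gourevitch), J. Eur. Math. Soc. 25 (2023); arXiv:1909.08382.
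\bibitem[HD26]{HD26} C. Halleck-Dub\'e, The weighted fundamental lemma for non-split groups, preprint, arXiv:2611.26750.
\bibitem[Hen84]{Hen84} G. Henniart, La conjecture de Langlands locale pour $\GL(3)$, M\'em. Soc. Math. France 11--12 (1984).
\bibitem[Ike17]{Ike17} T. Ikeda, On the functional equation of the Siegel series, J. Number Theory 172 (2017).
\bibitem[Kak20]{Kak20} H. Kakuhama, On the local factors of irreducible representations of quaternionic unitary groups, Manuscripta Math. 163 (2020); arXiv:1804.02669.
\bibitem[Lap08]{Lap08} E. Lapid, A remark on Eisenstein series, in \emph{Eisenstein series and applications}, Progr. Math. 258, 2008.
\bibitem[LR05]{LR05} E. Lapid and S. Rallis, On the local factors of representations of classical groups, in \emph{Automorphic representations, $L$-functions and applications}, de Gruyter, 2005.
\bibitem[OP12]{OP12} G. \'Olafsson and A. Pasquale, The $\mathrm{Cos}^\lambda$ and $\mathrm{Sin}^\lambda$ transforms as intertwining operators between generalized principal series representations of $\mathrm{SL}(n+1,\mathbb K)$, Adv. Math. 229 (2012).
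\bibitem[SS90]{SS90} S. Sahi and E. Stein, Analysis in matrix space and Speh's representation, Invent. Math. 101 (1990).
\bibitem[Sha81]{Sha81} F. Shahidi, On certain $L$-functions, Amer. J. Math. 103 (1981).
\bibitem[Sha90]{Sha90} F. Shahidi, A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups, Ann. of Math. 132 (1990).
\bibitem[Shi24]{Shi24} S. W. Shin, Weak transfer from classical groups to general linear groups, Essential Number Theory 3 (2024).
\bibitem[Vog81]{Vog81} D. Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15, 1981.
\bibitem[Wal03]{Wal03} J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Wal88]{Wal88} N. Wallach, Lie algebra cohomology and holomorphic continuation of generalized Jacquet integrals, Adv. Stud. Pure Math. 14 (1988).
\bibitem[Wal06]{Wal06} N. Wallach, Holomorphic continuation of generalized Jacquet integrals for degenerate principal series, Represent. Theory 10 (2006).
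\bibitem[Yam14]{Yam14} S. Yamana, $L$-functions and theta correspondence for classical groups, Invent. Math. 196 (2014).
\end{thebibliography}

\end{document}
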